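\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[A short proof of relative semi-ampleness]
{A short proof of relative semi-ampleness in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\red}{{\operatorname{red}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}
\newtheorem*{claim}{Claim}

\begin{document}

\begin{abstract}
Cascini and Tanaka proved that, for a projective morphism of noetherian schemes of characteristic $p$, an invertible sheaf which is semi-ample on every fibre is relatively semi-ample. We give a short proof which lifts sections directly from a fibre. It uses no flattening, alterations, $h$-descent or quotients of algebraic spaces.
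\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a projective morphism, ampleness of an invertible sheaf can be tested on the fibres, and it is natural to ask the same about semi-ampleness. The obstacle is that sections on a fibre need not lift to the total space, and in characteristic zero the answer is negative \cite[\S 7.2]{CT20}.

In characteristic $p$, the Frobenius morphism often allows one to lift a power of a section. This underlies Keel's semi-ampleness criterion \cite{Kee99}, on which Cascini and Tanaka built to obtain the following result. Our purpose is to give a simpler proof of it.

\begin{thm}[{\cite[Theorem 1.1]{CT20}}]\label{t-main}
Let $S$ be a noetherian $\F_p$-scheme, $f\colon X\to S$ a projective morphism and $L$ an invertible sheaf on $X$. Suppose that the restriction of $L$ to the fibre $X_s$ is semi-ample for every $s\in S$.

Then $L$ is semi-ample over $S$.
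\end{thm}

As in \cite{CT20}, a countability argument then gives a version which involves only the closed fibres.

\begin{thm}[{\cite[Theorem 1.2]{CT20}}]\label{t-closed}
If $S$ is of finite type over an uncountable field of characteristic $p$, then in Theorem~\ref{t-main} it suffices that $L|_{X_s}$ be semi-ample for every closed point $s\in S$.
\end{thm}

We deduce Theorem~\ref{t-main} from the following lifting statement, by taking $T$ to be a closed point. No semi-ampleness is required over $T$.

\begin{thm}\label{t-lift}
Let $S$ be an affine noetherian $\F_p$-scheme, $T\subset S$ a closed subset and $f\colon X\to S$ a projective morphism. Let $L$ be an invertible sheaf on $X$ which is nef over $S$, and suppose that $L|_{X_s}$ is semi-ample for every $s\in S\setminus T$.

Then, for $m>0$, every section of $L^{\otimes m}$ on $f^{-1}(T)_{\red}$ has a positive tensor power which extends to $X$.
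\end{thm}

\subsection{Description of the proof}

We may assume that $X$ is reduced. By noetherian induction, it is enough to find one closed subset $Y$, with $f^{-1}(T)\subset Y\subsetneq X$, such that every section $u$ on $Y$ has a power which extends to $X$. This takes three steps.

\medskip

(I) Semi-ampleness on a generic fibre provides a section $\tau$ of a power of $L$, with zero set $Y$, such that $U=X\setminus Y$ has a proper morphism $g\colon U\to V$ with connected fibres onto an affine scheme. After shrinking $V$, there is a closed subscheme $W\subset X$ such that $W\cap U$ is finite and flat over $V$, say of degree $d$ (Lemma~\ref{l-good}).

\medskip

(II) The restriction $L|_W$ is nef and big. By Frobenius and Serre vanishing, we may pass to a power and extend $u|_{W\cap Y}$ to a section $v$ on $W$ (Lemma~\ref{l-keel}). The norm of $v$ to $V$ pulls back to a section $\sigma$ on $U$.

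\medskip

(III) The section $\sigma$ on $U$ specialises to $u^d$ on $Y$ along every discrete valuation ring (Proposition~\ref{p-extend}). Indeed, the value of $\sigma$ at a point $x$ is the product of the values of $v$ at $d$ points of the fibre of $g$ through $x$. When $x$ moves into $Y$, Zariski's lemma shows that the whole fibre moves into $Y$, and that $L$ is trivial on a suitable model of the limit. On that model $u$ is constant, so all $d$ factors have the same limit. Hence the graphs of $\sigma$ and $u^d$ together form a closed set, and in characteristic $p$ a power of $u$ then extends to $X$.

\begin{rem}
The proof in \cite{CT20} constructs the contraction defined by $L$, through an induction on dimension involving three statements. The case of normal $X$ uses Keel's theorem, flattening and alterations. The numerically trivial case uses partial normalisations and a further fourfold induction. The general case uses Koll\'ar's quotients by finite equivalence relations and the Nakai--Moishezon criterion for algebraic spaces. The numerically trivial case also follows from \cite[Theorem 1.3]{BS17}, which Bhatt and Scholze prove by descent of vector bundles on perfect schemes. Witaszek \cite{Wit21} extends the theorem to mixed characteristic; he uses $h$-descent in the numerically trivial case and follows \cite{CT20} in the other two.

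These are the earlier proofs that we know of. In contrast with them, we never descend $L$ or construct its contraction over all of $S$. Nor do we reduce to an excellent base: the only scheme that we normalise lies over a complete discrete valuation ring. The results that we use without proof are standard, and the main ones are recalled in Subsection~\ref{ss-basic}.
\end{rem}

\begin{rem}
The lemmas of Section~\ref{s-prelim} are versions of known results, and we prove them all. Lemma~\ref{l-frob} is essentially \cite[Lemma 1.4]{Kee99}. Lemma~\ref{l-keel} is the lifting argument in the proof of Keel's theorem by Cascini, McKernan and Musta\c{t}\u{a} \cite{CMM14}; see also \cite[Lemma 2.19]{CT20}. Lemma~\ref{l-graph} combines the description of weakly normal functions by closed graphs (see \cite{Vit09}) with a valuative test like those in \cite[\S 4]{Ros10} and \cite{HK18}. Lemma~\ref{l-zariski} is a form of Zariski's lemma, and \cite[Lemma 2.17]{CT20} is another.

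Reduction to valuation rings is also a theme of \cite{BS17}. Taking norms of sections is a classical device. It appears in \cite[Lemma 2.10]{Kee99}, and in \cite[\S 2]{HLS26} it is applied to a multisection once the line bundle has been descended to the base. What we believe to be new is Proposition~\ref{p-extend}, which needs no such descent, and its use to prove Theorem~\ref{t-lift} by a single noetherian induction.
\end{rem}

\section{Preliminary results}\label{s-prelim}

\subsection{Notation and conventions}

\begin{itemize}
\item All schemes are noetherian. Closed subsets, including intersections and inverse images of closed subsets, carry the reduced scheme structure.
\item We write $L^m$ and $u^m$ for tensor powers of an invertible sheaf $L$ and of a section $u$. We often write $L$ for a pullback of $L$. The zero set of $u$ is denoted by $Z(u)$.
\item An invertible sheaf on a projective $S$-scheme $X$ is \emph{nef over $S$} if it is nef on $X\times_S\Spec K$ for every field-valued point $\Spec K\to S$. This holds if it is semi-ample on every fibre.
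\item Let $Y\subset X$ be closed and let $m>0$. A section $u\in H^0(Y,L^m)$ \emph{extends to $X$ up to a power} if, for some $r>0$, the section $u^r$ is the restriction of an element of $H^0(X,L^{mr})$.
\item The letter $q$ denotes a power of $p$. The letter $R$ denotes a complete discrete valuation ring, with uniformiser $\pi$, fraction field $K$ and residue field $k$.
\end{itemize}

\subsection{Basic results}\label{ss-basic}

Besides Serre vanishing, generic freeness and the constancy of intersection numbers in flat projective families, we use the following facts.

\begin{enumerate}
\item[(B1)] Let $L$ and $M$ be invertible sheaves on $X$, let $\tau\in H^0(X,L)$ and let $h\in H^0(X\setminus Z(\tau),M)$. Then, for some $n>0$, the section $\tau^nh$ extends to a section of $L^n\otimes M$ on $X$ whose zero set is $Z(\tau)\cup Z(h)$. (Apply \cite[Lemma II.5.14]{Har77} and multiply by $\tau$ once more.)

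\item[(B2)] A proper morphism is the composite of a proper surjection $g$ with geometrically connected fibres and $g_*\MO=\MO$, followed by a finite morphism (Stein factorisation, \cite[III, \S 4.3]{EGA}).

\item[(B3)] On a projective scheme over an affine scheme $S$, the tensor product of an ample invertible sheaf with one that is nef over $S$ is ample (\cite{Kle66} and \cite[III, 4.7.1]{EGA}).

\item[(B4)] If $z$ is a specialisation of a point $z'\neq z$ of a scheme $P$, then for some $R$ there is a morphism $\Spec R\to P$ sending the generic point to $z'$ and the closed point to $z$ (\cite[II, 7.1.9]{EGA}, followed by completion).

\item[(B5)] A reduced scheme of finite type over $R$ has finite normalisation \cite[IV, \S 7.8]{EGA}. The integral closure of $R$ in a finite extension of $K$ is again a complete discrete valuation ring.

\item[(B6)] If a homomorphism $A\to B$ of $\F_p$-algebras induces a universal homeomorphism of spectra, then its kernel consists of nilpotent elements, and for each $b\in B$ some power $b^q$ lies in its image \cite[Tag 0CNF]{Sta}.
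\end{enumerate}

\subsection{Lifting sections by Frobenius}

The characteristic enters the proof only through the next two lemmas.

\begin{lemma}\label{l-frob}
Let $\mu\colon X'\to X$ be a finite universal homeomorphism of $\F_p$-schemes, let $L$ be an invertible sheaf on $X$ and let $u\in H^0(X',\mu^*L)$.

Then $u^q=\mu^*t$ for some $q$ and some $t\in H^0(X,L^q)$.
\end{lemma}

\begin{proof}
Cover $X$ by finitely many affine open sets $X_i$ on which $L$ is trivial. By (B6), for some $q$ there are $t_i\in H^0(X_i,L^q)$ which pull back to $u^q$, and the differences $t_i-t_j$ are nilpotent on $X_i\cap X_j$. After raising the $t_i$ to a further power of $p$, they agree on the overlaps.
\end{proof}

\begin{lemma}\label{l-keel}
Let $W$ be a projective scheme over an affine $\F_p$-scheme $S$ and let $L$ be an invertible sheaf on $W$ which is nef over $S$. Let $D$ be an effective Cartier divisor on $W$ such that $L^n(-D)$ is ample for some $n>0$.

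Then every $u\in H^0(D_{\red},L)$ extends to $W$ up to a power.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-frob}, for some $r\geq n$ the section $u^r$ extends to $u'\in H^0(D,L^r)$. The sheaf $M:=L^r(-D)$ is ample by (B3), so $H^1(W,M^q)=0$ for some $q$. Two local lifts of $u'$ to $W$ differ by a section of $M$. Hence their $q$-th powers differ by a section of $M^q=L^{rq}(-qD)$, and these powers define a section of $L^{rq}|_{qD}$. It lifts to $W$ because $H^1(W,M^q)=0$.
\end{proof}

\subsection{A valuative criterion}

\begin{dfn}
Let $Y$ be a closed subset of a scheme $X$ and let $U:=X\setminus Y$. An \emph{arc} from $U$ to $Y$ is a morphism $x\colon\Spec R\to X$ which sends the generic point into $U$ and the closed point into $Y$. We denote its restrictions by $x_K\colon\Spec K\to U$ and $x_k\colon\Spec k\to Y$.

Given $\sigma\in H^0(U,L)$ and $u\in H^0(Y,L)$, we say that $\sigma$ \emph{specialises to $u$ along $x$} if $x_K^*\sigma$ extends to a section of $x^*L$ whose reduction modulo $\pi$ is $x_k^*u$.
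\end{dfn}

\begin{lemma}\label{l-graph}
Let $L$ be an invertible sheaf on an $\F_p$-scheme $X$, let $Y\subset X$ be closed and let $U:=X\setminus Y$. Suppose that $\sigma\in H^0(U,L)$ specialises to $u\in H^0(Y,L)$ along every arc from $U$ to $Y$.

Then $u$ extends to $X$ up to a power.
\end{lemma}

\begin{proof}
Let $P\to X$ be the $\mathbb P^1$-bundle obtained by adding a section at infinity to the total space of $L$. We regard $\sigma$ and $u$ as sections of $P$ over $U$ and over $Y$. Thus $\sigma(U)$ is closed in $P|_U$ and $u(Y)$ is closed in $P$.

We first show that $\Gamma:=\sigma(U)\cup u(Y)$ is closed in $P$. Let $z$ be a point of the closure of $\sigma(U)$ which lies over $Y$. By (B4), there is $\gamma\colon\Spec R\to P$ which sends the generic point into $\sigma(U)$ and the closed point to $z$. Its projection $x$ to $X$ is an arc from $U$ to $Y$, and $\gamma|_{\Spec K}=\sigma\circ x_K$. By hypothesis, $\sigma\circ x_K$ extends to a lift of $x$ which sends the closed point into $u(Y)$. This lift equals $\gamma$, as $P\to X$ is separated. Hence $z\in u(Y)$, and $\Gamma$ is closed.

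The projection $\mu\colon\Gamma\to X$ is therefore proper. It is bijective on points with values in any field, so it is a finite universal homeomorphism. Since $\Gamma$ lies in the total space of $L$, there is a tautological section $\theta$ of $\mu^*L$. Lemma~\ref{l-frob} gives $t\in H^0(X,L^q)$ with $\mu^*t=\theta^q$. Pulling back along $u\colon Y\to\Gamma$, we get $t|_Y=u^q$.
\end{proof}

\subsection{Zariski's lemma}

\begin{lemma}\label{l-zariski}
Let $\mathcal X$ be a projective $R$-scheme and let $L$ be an invertible sheaf on $\mathcal X$ which is nef over $R$. Let $G\subset\mathcal X_K$ be a connected reduced closed subscheme with a $K$-point, and let $\tau\in H^0(G,L)$ be nowhere vanishing.

Then there is a finite morphism $F\to\mathcal X$ such that
\begin{enumerate}
\item $F$ is flat over $R$, its generic fibre maps isomorphically onto $G$, and its closed fibre is connected;
\item for some integer $c$, the section $\pi^{-c}\tau$ extends to a nowhere vanishing section $e\in H^0(F,L)$.
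\end{enumerate}
\end{lemma}

\begin{proof}
Let $\overline G$ be the closure of $G$ in $\mathcal X$ and let $\widetilde F\to\overline G$ be its normalisation, which is finite by (B5). Let $F$ be the normalisation of $\overline G$ in $G$. Explicitly, over an affine open set $\Spec A\subset\overline G$ with normalisation $\Spec\widetilde A$, the scheme $F$ is the spectrum of $\widetilde A\cap A[1/\pi]$. We have finite surjections
\[
\widetilde F\xrightarrow{\ \nu\ }F\longrightarrow\overline G,
\]
and $F$ is flat over $R$ with generic fibre $G$. In particular $F$ is connected. As $R$ is complete, the finite $R$-algebra $H^0(F,\MO_F)$ is then local, so the closed fibre of $F$ is connected by (B2). This proves (1).

Below, $E$ runs through the irreducible components of the closed fibre of $\widetilde F$. They are prime divisors on $\widetilde F$.

\begin{claim}
A section of $L^b|_E$ is either zero or nowhere vanishing.
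\end{claim}

\begin{proof}[Proof of Claim]
Let $F'$ be a connected component of $\widetilde F$ and let $n:=\dim F'_K$. Since $F'$ is integral, flat and projective over $R$, every $E\subset F'$ has dimension $n$. The claim is clear if $n=0$. If $n>0$ and $H$ is ample on $F'$, then
\[
\sum_{E\subset F'}\ord_E(\pi)\,(L\cdot H^{n-1}\cdot E)=L\cdot H^{n-1}\cdot F'_K=0,
\]
because $\tau$ trivialises $L$ on $F'_K$. Each summand is non-negative since $L$ is nef, so each is zero. A non-empty effective Cartier divisor on $E$ has positive degree with respect to $H$, and the claim follows.
\end{proof}

Write the minimum of the numbers $\ord_E(\tau)/\ord_E(\pi)$ as $c/b$, in lowest terms with $b>0$, and set $e:=\pi^{-c}\tau^b$. Then $\ord_E(e)\geq0$ for all $E$, with equality for at least one $E$. Thus $e$ is regular both on the normal scheme $\widetilde F$ and on $G$. By the definition of $F$, we get $e\in H^0(F,L^b)$.

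The closed fibre of $F$ is the union of the finitely many closed sets $\nu(E)$. By the Claim, $e$ vanishes everywhere or nowhere on each of them, and the second case occurs. Since this fibre is connected, $e$ has no zero on it, and hence none on $F$.

Finally, a $K$-point of $G$ extends to a section of $F\to\Spec R$. Along this section $e$ has order zero, so $\tau$ has order $c/b$. Hence $b=1$, and (2) holds.
\end{proof}

\section{Extension from the zero set of a section}

Throughout this section, $S$ is an affine $\F_p$-scheme, $f\colon X\to S$ is a projective morphism and $L$ is an invertible sheaf on $X$. We first construct the closed subset $Y$ of the introduction (Lemma~\ref{l-good}), and then extend sections from it (Proposition~\ref{p-extend}).

\begin{dfn}\label{d-good}
Let $\tau$ be a section of a positive power of $L$ on $X$, and let $U:=X\setminus Z(\tau)$. We call $\tau$ \emph{good} if there are a proper $S$-morphism $g\colon U\to V=\Spec B$ to an integral affine scheme, and an integral closed subscheme $W\subset X$, such that
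\begin{enumerate}
\item[(a)] $g$ has geometrically connected fibres;
\item[(b)] $W\cap U=\Spec C$, where $C$ is a free $B$-module of finite rank $d\geq1$;
\item[(c)] some ample invertible sheaf $H$ on $W$ is trivial on $W\cap U$.
\end{enumerate}
Note that (b) implies $Z(\tau)\neq X$.
\end{dfn}

\begin{lemma}\label{l-good}
Suppose that $X$ is reduced. Let $T\subset S$ be a closed subset with $f^{-1}(T)\neq X$, such that $L|_{X_s}$ is semi-ample for every $s\in S\setminus T$.

Then there is a good section $\tau$ with $f^{-1}(T)\subset Z(\tau)$.
\end{lemma}

\begin{proof}
Replacing $S$ by $f(X)$, we may assume that $S$ is reduced and $f$ is surjective. Choose a generic point $\eta$ of $S$ outside $T$. Since $k(\eta)=\MO_{S,\eta}$ is flat over $S$, the space $H^0(X_\eta,L^m)$ is spanned by $H^0(X,L^m)$. Hence, for some $m>0$, there are $t_0,\dots,t_n\in H^0(X,L^m)$ with no common zero on $X_\eta$. We may assume that $X_\eta\not\subset Z(t_0)$.

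The set $T\cup f(\bigcap_i Z(t_i))$ is closed and does not contain $\eta$. Choose $a\in H^0(S,\MO_S)$ which vanishes on this set but not at $\eta$. Put $S':=S\setminus Z(a)$ and $\tau:=at_0$, so that $f^{-1}(T)\subset Z(\tau)$. The $t_i$ define a proper morphism $f^{-1}(S')\to\mathbb P^n_{S'}$, and the non-empty set $U:=X\setminus Z(\tau)$ is the inverse image of a standard chart $\mathbb A^n_{S'}$. Let
\[
U\xrightarrow{\ g\ }V\longrightarrow\mathbb A^n_{S'}
\]
be the Stein factorisation. Then $V$ is reduced and affine, $g$ is proper and surjective, and (a) holds.

We are free to replace $V$ by a non-empty principal open subset $V\setminus Z(b)$ and $U$ by its inverse image. Indeed, (B1) with $h=g^*b$ gives a section of a power of $L$ with zero set $Z(\tau)\cup Z(g^*b)$, which we take as the new $\tau$. In particular, we may assume that $V$ is integral.

Let $w$ be a closed point of the generic fibre of $g$, let $W$ be its closure in $X$, and let $H$ be ample on $W$. Choose an affine open neighbourhood $W'$ of $w$ in $W\cap U$ on which $H$ is trivial. The image of $(W\cap U)\setminus W'$ in $V$ is closed and misses the generic point. After shrinking $V$, the scheme $W\cap U$ is therefore a principal open subset of $W'$, and (c) holds. Now $W\cap U\to V$ is affine, proper and dominant, hence finite and surjective. Shrinking $V$ once more, we get (b) by generic freeness.
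\end{proof}

\begin{prop}\label{p-extend}
Suppose that $L$ is nef over $S$. Let $\tau$ be a good section and let $Y:=Z(\tau)$.

Then every section $u$ of a positive power of $L$ on $Y$ extends to $X$ up to a power.
\end{prop}

\begin{proof}
We use the notation of Definition~\ref{d-good}. We may replace $L$, $\tau$ and $u$ by positive powers whenever we wish. In particular, we may assume that $\tau$ and $u$ are both sections of $L$.

\begin{step}\label{s-norm}
We construct a section $\sigma\in H^0(U,L^d)$.

Apply (B1) on $W$ to a trivialisation of $H^{-1}|_{W\cap U}$. This gives a non-zero section of $L^n|_W\otimes H^{-1}$ with zero set $W\cap Y$. Its divisor $D$ satisfies $L^n|_W(-D)\simeq H$ and $D_{\red}=W\cap Y$. By Lemma~\ref{l-keel}, after raising $L$, $\tau$ and $u$ to a common power, there is
\[
v\in H^0(W,L)\qquad\text{with}\qquad v|_{W\cap Y}=u|_{W\cap Y}.
\]
The ratio $\varphi:=v/\tau$ is an element of $C$. Let $\Nm(\varphi)\in B$ be the determinant of multiplication by $\varphi$ on $C$, and set
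\[
\sigma:=g^*\Nm(\varphi)\cdot\tau^d\in H^0(U,L^d).
\]
By Lemma~\ref{l-graph}, it remains to show that $\sigma$ specialises to $u^d$ along every arc $x\colon\Spec R\to X$ from $U$ to $Y$. Fix such an arc, and regard $\Spec R$ as an $S$-scheme through $f\circ x$.
\end{step}

\begin{step}\label{s-product}
We write $x_K^*\sigma$ as a product of $d$ factors.

Once $x^*L$ is trivialised, we have to prove that a given element of $K$ lies in $R$ and has a given residue. This can be checked after replacing $R$ by its integral closure in a finite extension of $K$, which (B5) allows.

The point $g\circ x_K$ makes $K$ a $B$-algebra. Enlarging $K$, we may assume that all the residue fields of the $d$-dimensional $K$-algebra $C\otimes_BK$ are equal to $K$. Let $w_1,\dots,w_d$ be the points of its spectrum, each repeated according to the length of its local ring. They are $K$-points of $W\cap U$ with $g\circ w_i=g\circ x_K$. Multiplication by $\varphi$ on $C\otimes_BK$ is triangular in a suitable basis, with diagonal entries $\varphi(w_i)$. Hence
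\begin{equation}\label{e-product}
x_K^*\sigma=\Big(\prod_{i=1}^d\varphi(w_i)\Big)\,x_K^*\tau^d.
\end{equation}
\end{step}

\begin{step}\label{s-limit}
We show that the fibre of $g$ through $x_K$ degenerates into $Y$, and that $u$ is constant on the limit.

Let $G:=(U\times_V\Spec K)_{\red}$. It is connected by (a), and $x_K,w_1,\dots,w_d$ define $K$-points of $G$. The natural immersion $G\to X\times_S\Spec K$ is closed because $G$ is proper over $K$, and $\tau$ has no zero on $G$. Thus Lemma~\ref{l-zariski} applies to $\mathcal X:=X\times_S\Spec R$. We obtain a flat proper $R$-scheme $F$ with generic fibre $G$, a morphism $F\to X$, and a nowhere vanishing $e\in H^0(F,L)$ such that
\[
\tau=\pi^ce\qquad\text{on }G.
\]
The points $x_K,w_1,\dots,w_d$ extend to sections $\bar x,\bar w_1,\dots,\bar w_d$ of $F\to\Spec R$. The composite of $\bar x$ with $F\to X$ is $x$, since $f$ is separated.

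As $x$ sends the closed point into $Y=Z(\tau)$, we have $c>0$. By flatness, the equality $\tau=\pi^ce$ holds on all of $F$. Therefore the reduced closed fibre $F_0$ of $F$ maps into $Y$, and we can pull $u$ back to it. The scheme $F_0$ is reduced, connected and proper over $k$, and it has a $k$-point, so $H^0(F_0,\MO_{F_0})=k$. Hence
\begin{equation}\label{e-constant}
u|_{F_0}=\lambda\,e|_{F_0}\qquad\text{for some }\lambda\in k.
\end{equation}
\end{step}

\begin{step}
We show that $\sigma$ specialises to $u^d$ along $x$.

The composite of $\bar w_i$ with $F\to X$ factors through $W$, because its restriction to $\Spec K$ does. So we can pull $v$ back to $\Spec R$ and write
\[
\bar w_i^*v=r_i\,\bar w_i^*e\qquad\text{with }r_i\in R.
\]
By Step~\ref{s-limit}, this composite sends the closed point into $W\cap Y$, where $v$ agrees with $u$. Thus \eqref{e-constant} shows that every $r_i$ has residue $\lambda$. Since $\tau=\pi^ce$, we have $\varphi(w_i)=\pi^{-c}r_i$, and \eqref{e-product} becomes
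\[
x_K^*\sigma=\Big(\prod_{i=1}^d\pi^{-c}r_i\Big)\,\pi^{cd}\,\bar x^*e^d=r_1\cdots r_d\;\bar x^*e^d.
\]
The right hand side is a section of $x^*L^d$ over $\Spec R$. Its reduction modulo $\pi$ is $\lambda^d$ times that of $\bar x^*e^d$, which is $x_k^*u^d$ by \eqref{e-constant}.\qedhere
\end{step}
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{t-lift}]
Let $u\in H^0(f^{-1}(T),L^m)$. By Lemma~\ref{l-frob}, it is enough to extend $u$ to $X_{\red}$ up to a power. Suppose that this is impossible. Then there is a minimal closed subset $X'\supset f^{-1}(T)$ to which $u$ does not extend up to a power, and clearly $X'\neq f^{-1}(T)$.

Lemma~\ref{l-good}, applied to $X'\to S$, gives a good section on $X'$ whose zero set $Y$ satisfies $f^{-1}(T)\subset Y\subsetneq X'$. By minimality, a power of $u$ extends to $Y$. By Proposition~\ref{p-extend}, a further power extends to $X'$. This is a contradiction.
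\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Since $S$ has a finite affine open cover, we may assume that it is affine. The hypothesis implies that $L$ is nef over $S$. Let $x\in X$ be a closed point, so that $s:=f(x)$ is closed in $S$. Some positive power of $L|_{X_s}$ has a section which does not vanish at $x$. By Theorem~\ref{t-lift} with $T=\{s\}$, some positive power of $L$ has a section $t_x$ on $X$ which does not vanish at $x$.

The union of the open sets $X\setminus Z(t_x)$ contains every closed point of the noetherian scheme $X$, so finitely many of them cover $X$. Raising the corresponding sections to a common degree, we see that a positive power of $L$ is globally generated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-closed}]
We follow the argument of \cite[Lemma 6.1]{CT20}. By Theorem~\ref{t-main}, it suffices to show that $L|_{X_\xi}$ is semi-ample for each $\xi\in S$. Replacing $S$ by a small affine open subset of the closure of $\xi$, we may assume that $S$ is integral with generic point $\xi$ and that $f$ is flat.

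By \cite[III.12.8 and III.12.9]{Har77}, for each $m>0$ there is a dense open set $S_m\subset S$ such that $H^0(X,L^m)$ spans $H^0(X_s,L^m)$ for all $s\in S_m$. As the ground field is uncountable, some closed point $s$ lies in every $S_m$. Choose $m$ such that $L^m|_{X_s}$ is globally generated. The image in $S$ of the base locus of $L^m$ is closed and misses $s$, so it misses $\xi$.
\end{proof}

\section{Examples}

The examples in \cite[\S 7]{CT20} show that Theorem~\ref{t-closed} fails over $\overline{\F}_p$, and that Theorem~\ref{t-main} fails in characteristic zero. Hence Theorem~\ref{t-lift} also fails in characteristic zero. We end by showing that its nefness hypothesis cannot be dropped.

\begin{ex}
Let $R=\F_p[[\pi]]$, let $S=\Spec R$ and let $T$ be the closed point. Let $X$ be the blow-up of $\mathbb P^1_R$ at a rational point of the closed fibre. The closed fibre of $X$ consists of two lines $E_1$ and $E_2$ which meet in a point $z$. The sheaf $L:=\MO_X(2E_1)$ is trivial on the generic fibre, and has degree $-2$ on $E_1$ and degree $2$ on $E_2$.

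Let $u$ be a section of $L$ on $E_1\cup E_2$ which is zero on $E_1$ and has two distinct simple zeros on $E_2$, one of which is $z$. For $r>0$, the $R$-module $H^0(X,L^r)$ is generated by the canonical section of $\MO_X(2rE_1)$, whose only zero on $E_2$ is $z$. Hence no power of $u$ extends to $X$.
\end{ex}

\end{document}
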